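\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{tikz}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Exact onset and three-dimensional structure of noncollinear order
in an octagonal quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ground states of the classical antiferromagnet on the Ammann-Beenker
tiling, with exchange $J$ on the edges and $J_d$ on the short diagonals,
are studied by exact methods. For vector spins they are proved to be
noncollinear precisely when $J_d>3J/4$, and all of them are found in an
interval above this threshold. For $J_d\ge10J$ they are proved to be
noncoplanar. At strong coupling, three interpenetrating subtilings align
with three perpendicular axes over distances at least proportional to
$J_d/J$, and four terms of the energy expansion are obtained in closed
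form. The Ising ground states are determined for all $J_d$. They form an
ordered, a partially ordered and a paramagnetic phase.
\end{abstract}
\maketitle

Antiferromagnetic order in quasicrystals has become an experimental
fact. For a long time neutron scattering showed only diffuse magnetic
intensity \cite{Sato}, but magnetic Bragg peaks have now been seen in
icosahedral Au-In-Eu \cite{Tamura}. The symmetries available to such
states were described by Lifshitz \cite{Lifshitz}, and N\'eel order was
found numerically for unfrustrated quantum spins on the octagonal tiling
\cite{Wessel}. Vedmedenko, Grimm and Wiesendanger \cite{VGW} pointed out
that the shortest distance in this tiling is the short diagonal of the
rhombus, and that exchange across it frustrates the magnet. Their
Monte-Carlo runs, later extended to other tilings \cite{VGW2}, gave
three-dimensional noncollinear structures made of several subtilings.
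Annealing, however, cannot certify a ground state. It left open where
noncollinearity sets in, whether the third spin direction is really
needed, and how distant moments are oriented.

Subsequent work has mostly treated other interactions. Simulations of
Ising spins found quasiperiodic order \cite{Thiem}, stripes
\cite{Teixeira}, and partial order attributed to weakly coupled clusters
around the eightfold sites \cite{Araujo}. Frustrated islands inside an
ordered network occur in a sixfold model \cite{Family}. Proven ground
states are available for a quantum dimer magnet \cite{Ghosh} and for
finite patches of artificial spin ice \cite{Weightman}. For vector spins
the closest result is that of Hong \emph{et al.}\ \cite{Hong}, who couple
the \emph{long} diagonals of the octagonal tiling. They solve the
unfrustrated points without edge exchange, and find a coplanar state with
two perpendicular axes by numerical and perturbative means. We know of no
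rigorous result on the ground states of the model of Ref.~\cite{VGW}.

This paper supplies such results. We locate the onset of noncollinearity
exactly, prove that strong frustration forces a three-dimensional
structure, and derive that structure. The tools are the familiar ones of
splitting the energy into clusters \cite{Lyons} and completing squares
\cite{Moessner}. They succeed here because the rhombi form only four
kinds of cluster, whose contacts are controlled by the inflation rule.

The energy is that of Ref.~\cite{VGW} without anisotropy,
\begin{equation}
H=J\sum_{\rm edges}\bb S_i\cdot\bb S_j
+J_d\sum_{\rm diagonals}\bb S_i\cdot\bb S_j ,
\end{equation}
where ``diagonal'' means the short diagonal of a rhombus. The $\bb S_i$
are unit vectors with one (Ising), two ($xy$) or three (Heisenberg)
components. We put $J=1$, $J_d=g>0$ and $\ep=1/g$. The sites lie at
$\sum_{k=0}^3n_k\bb e_k$, with integers $n_k$ and
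$\bb e_k=(\cos\frac{k\pi}4,\sin\frac{k\pi}4)$. From now on ``spin''
refers to the staggered variable
$\bb s_i=(-1)^{n_0+n_1+n_2+n_3}\bb S_i$, so that
\begin{equation}\label{H}
H=-\sum_{\rm edges}\bb s_i\cdot\bb s_j
+g\sum_{\rm diagonals}\bb s_i\cdot\bb s_j .
\end{equation}
In the N\'eel state all $\bb s_i$ are equal.

We use the following standard facts about the tiling $\cT$
\cite{Baake,VGW}. It has $2-\sqrt2$ rhombi and $\sqrt2-1$ squares per
site. Sites with $8,7,\dots,3$ edges are called $A,B,\dots,F$. The first
three have the frequencies
\[
\nu_A=17-12\sqrt2,\quad \nu_B=29\sqrt2-41,\quad \nu_C=2\nu_A .
\]
Finally, $\cT$ arises by the subdivision in Fig.~\ref{fig} from an
Ammann-Beenker tiling $\cT'$ with edge length $\lambda=1+\sqrt2$, and
$\cT'$ arises in the same way from a tiling $\cT''$. The edges carry
arrows. In a rhombus they run from the acute to the obtuse corners. In a
square they run from a \emph{source} $P$ through two \emph{side corners}
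$R,R'$ to a \emph{sink} $Q$.

\begin{figure}
\begin{tikzpicture}[scale=1.0,>=stealth,font=\small]
\draw[fill=gray!25] (0,0)--(1,0)--(1.707,.707)--(.707,.707)--cycle;
\draw[fill=gray!25] (1.707,.707)--(2.414,0)--(2.414,1)--(1.707,1.707)--cycle;
\draw[fill=gray!25] (2.414,1)--(3.414,1)--(4.121,1.707)--(3.121,1.707)--cycle;
\draw[dashed,->] (1,0)--(2.414,0);
\draw[dashed,->] (.707,.707)--(1.707,1.707);
\draw[dashed,->] (3.414,1)--(2.414,0);
\draw[dashed,->] (3.121,1.707)--(1.707,1.707);
\node[below] at (0,0) {$P$}; \node[below] at (2.414,0) {$U$};
\node[above] at (1.707,1.707) {$V$}; \node[above] at (4.121,1.707) {$P'$};
\node at (1.707,.45) {$a$}; \node at (2.43,1.3) {$a'$};
\begin{scope}[xshift=4.9cm]
\draw[fill=gray!25] (0,0)--(1,0)--(1.707,.707)--(.707,.707)--cycle;
\draw[fill=gray!25] (0,0)--(0,1)--(.707,1.707)--(.707,.707)--cycle;
\draw[fill=gray!25] (2.414,0)--(1.707,.707)--(1.707,1.707)--(2.414,1)--cycle;
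\draw[fill=gray!25] (0,2.414)--(.707,1.707)--(1.707,1.707)--(1,2.414)--cycle;
\draw[line width=1.6pt] (1.707,1.707)--(2.414,2.414);
\draw[dashed,->] (1,0)--(2.414,0); \draw[dashed,->] (0,1)--(0,2.414);
\draw[dashed,->] (2.414,1)--(2.414,2.414);
\draw[dashed,->] (1,2.414)--(2.414,2.414);
\node[below] at (0,0) {$P$}; \node[below] at (2.414,0) {$R$};
\node[above] at (0,2.414) {$R'$}; \node[above] at (2.414,2.414) {$Q$};
\node at (.88,.93) {$f$}; \node at (1.707,.42) {$b$};
\node at (.42,1.707) {$b'$}; \node at (1.54,1.52) {$d$};
\end{scope}
\end{tikzpicture}
\caption{Subdivision of the two tiles. With $P=0$ one has
$U=R=\lambda\bb e_0$, $V=\lambda\bb e_1$, $R'=\lambda\bb e_2$,
$a=b=\bb e_0+\bb e_1$, $a'=P'-a$, $b'=\bb e_1+\bb e_2$, $f=\bb e_1$ and
$d=\lambda\bb e_1$. Each large edge consists of a small edge, an $F$
vertex, and a dashed line that bisects a small square. The source of this
square is the head of the large arrow. The central square has its source
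at $d$. The bold edge is a link.\label{fig}}
\end{figure}

Figure~\ref{fig} shows four kinds of vertex. At the corners of the large
tiles all small arrows point outward. Around $d$ the corners are, in
cyclic order, (side, acute, source, acute, side), and we call such a
vertex $D_2$. Around the $E$ vertices $a,a',b,b'$ they are (side, acute,
side, obtuse). Around the $F$ vertices they are (obtuse, sink, obtuse).

A \emph{fan} is a maximal set of rhombi connected through shared edges.
The $m$ rhombi of a fan have a common acute corner, the \emph{hub}. Their
other acute corners are the \emph{tips}, and their obtuse corners form
the \emph{rim}. We write $\bb h$, $\bb t_1,\dots,\bb t_m$ and
$\bb r_0,\dots,\bb r_m$ for the spins there.

The central rhombus $aUa'V$ is a fan by itself, called a \emph{single}.
Every other small rhombus is attached to a corner of a large tile: one to
an acute corner, one to a side corner, and two to a source. Applying the
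list of vertices to $\cT'$ therefore gives all the remaining fans. A
vertex of $\cT'$ with only outward arrows is an $A$ site of $\cT$ and the
hub of a \emph{ring}, with $m=8$ and $\bb r_8=\bb r_0$. A $D_2$ vertex of
$\cT'$ is a $B$ site and the hub of a 6-fan. An $E$ vertex of $\cT'$ is a
$C$ site and the hub of a 3-fan. An $F$ vertex of $\cT'$ is a $D$ site.

The only edges outside the fans are the \emph{links} $dQ$. Fans and links
will be called \emph{cells}, and each bond of (\ref{H}) belongs to
exactly one cell. There is one single per rhombus of $\cT'$ and one link
per square, so their frequencies are
\[
\nu_S=10-7\sqrt2,\qquad \nu_L=5\sqrt2-7 .
\]
The rims are disjoint. Their ends are $E$ sites, and their other sites
are $F$ sites, which belong to no second cell. Each $E$ site is the tip
of exactly one rhombus, and this is neither a single nor an outer rhombus
of a 3-fan or 6-fan. The cells touch according to four rules.

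(G1) The single inside a rhombus of $\cT'$ has its acute corners at the
obtuse corners $U,V$. Its two rim sites are tips of the fans at $P$ and
$P'$.

(G2) The fan at a side corner of a square of $\cT'$ ends inside that
square. Its last rim site is a tip of the fan at the source, and its last
tip is linked to the sink.

(G3) The middle tip of a 3-fan lies on the rim of a single whose acute
corners are linked to the two outer tips. A single serves at most one
3-fan in this way, and a link at most two.

(G4) Suppose that the spins agree at the two acute corners of each
single, at the two ends of each link, and at the hub and outer tips of
each 3-fan. Then all $C$ and $D$ sites carry the same spin.

Rules (G1) and (G2) are read off Fig.~\ref{fig}. Applied at an $E$ vertex
of $\cT'$ they give (G3), since no rhombus has $E$ vertices at both acute
corners. For (G4), note that by (G1) and (G2) the spins agree across each
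diagonal of $\cT'$ and along each edge of $\cT'$ from an $E$ to an $F$
vertex. Now read Fig.~\ref{fig} as the subdivision of $\cT''$ into
$\cT'$. In the rhombus these bonds join $a$ to $a'$, and each of them to
two of the four $F$ vertices on the boundary. In the square they join $b$
to $f$ and to the $F$ vertices on $PR$ and $RQ$, and likewise for $b'$.
Adjacent tiles share an $F$ vertex, so all $E$ and $F$ vertices of $\cT'$
agree. The remaining $D$ sites of $\cT$ are linked to these.

As a sample we take all cells containing an edge of a tile that meets a
large disc. It has $N$ sites and free boundaries. The ground-state
energies per site for $N\to\infty$ are denoted by $\cE_{\rm I}$,
$\cE_{xy}$ and $\cE_{\rm H}$. These limits exist and do not depend on the
boundary condition, because cutting a sample into highly inflated tiles
changes its energy only by a boundary term.

The Ising case shows how the cells are used. With $x_+=\max(x,0)$, its
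energy for every $g$ is
\begin{align}\label{EI}
\cE_{\rm I}={}&-2+(2-\sqrt2)g-(15\sqrt2-21)(4g-6)_+\nonumber\\
&-(44-31\sqrt2)(2g-4)_+ .
\end{align}
To derive this, call a bond cut if its two spins differ. A fan with $K$
cut edges and $k$ cut diagonals has the energy $2(K-gk)$ relative to the
N\'eel state. A cut diagonal forces one cut edge at its tip and one at
the hub, and an edge at the hub serves at most two diagonals. Hence
\begin{equation}\label{cut}
K-gk\ge k+\lceil k/2\rceil-gk .
\end{equation}
The right side has its only minimum at $k=0$ for $g<3/2$, at the largest
even $k\le m$ for $3/2<g<2$, and at $k=m$ for $g>2$. We now check that
all cells can reach their minima together. The ground states are then
exactly the configurations in which they do.

For $g<3/2$ this leaves only the two N\'eel states.

For $3/2<g<2$, equality at the minimum means the following. Singles and
links are uniform. The rims of rings and 6-fans alternate, their tips are
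unrestricted, and $\bb h=\bb r_0$ in a 6-fan. In a 3-fan exactly one rim
spin differs from $\bb h$. It is $\bb r_1$ or $\bb r_2$, and accordingly
$\bb t_3$ or $\bb t_1$ equals $\bb h$. Since $\bb t_1=\bb t_3$ by (G3),
rule (G4) applies, and all $C$ and $D$ sites away from the boundary stay
ordered. What remains are independent binary choices: two per ring (hub
and rim), one per 6-fan and one per 3-fan. The entropy per site is
\[
(2\nu_A+\nu_B+\nu_C)\ln2=(27-19\sqrt2)\ln2 .
\]
Averaging over these choices leaves the staggered moment
$1-9\nu_A-8\nu_B-2\nu_C=108-76\sqrt2\approx0.52$.

For $g>2$ the only conditions are that all rims alternate, links are
uniform, and $\bb h=\bb r_0$ in 6-fans. Each rim (with its hub in a
6-fan), each link, and each $A$ or $C$ site can be reversed on its own.
The entropy per site is
\[
(\nu_S+\nu_L+2\nu_A+\nu_B+2\nu_C)\ln2=(64-45\sqrt2)\ln2 .
\]
Summing the minima of (\ref{cut}) gives (\ref{EI}), since
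$4\nu_A+3\nu_B+\nu_C=15\sqrt2-21$ and $\nu_S+\nu_C=44-31\sqrt2$. Perfect
order thus ends at $J_d=3J/2$, and not at $2J$ as stated in
Ref.~\cite{VGW}. Above $2J$, where a spin glass was proposed, the ground
states form a paramagnet of free blocks of at most eight spins.

For vector spins we use an exact rewriting of $H$. Give the rhombi of a
fan the weights $w_k=1$ in a single, $(w_1,w_2,w_3)=(1,0,1)$ in a 3-fan,
$w_k=0$ in a 6-fan, and $w_k=\frac12$ in a ring. Define
$\bb v_k=g(\bb r_{k-1}+\bb r_k)$ and
\begin{equation}\label{W}
W_k=|\bb v_k-\bb t_k-w_k\bb h|^2+w_k|\bb t_k-\bb h|^2 .
\end{equation}
Expanding the squares gives
\begin{multline}\label{rh}
g\,\bb r_{k-1}\cdot\bb r_k-(\bb r_{k-1}+\bb r_k)\cdot(\bb t_k+w_k\bb h)\\
=-g-\tfrac\ep2(1+w_k)^2+\tfrac\ep2W_k .
\end{multline}
The left sides add up to the energy of the fan, except that in a 6-fan
the term $-\bb h\cdot\bb M$, with $\bb M=\bb r_0+\dots+\bb r_6$, is
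missing. For this term we use
\begin{align}\label{M}
|\bb M|^2&=1+2\ep^2G,\\
G&=\bb v_1\cdot(\bb v_2+\bb v_4+\bb v_6)
+\bb v_3\cdot(\bb v_4+\bb v_6)+\bb v_5\cdot\bb v_6 .\nonumber
\end{align}
Indeed, for $j=2,4,6$ let
$\bb O_j=\ep(\bb v_1+\bb v_3+\dots+\bb v_{j-1})$. The sums of the rim
spins up to $j$ and up to $j-2$ are $\bb O_j+\bb r_j$ and
$\bb O_j-\bb r_{j-1}$. Their squares differ by $2\ep\,\bb O_j\cdot\bb v_j$,
and adding the three differences gives (\ref{M}). Therefore
$-\bb h\cdot\bb M=-1+\frac12|\bb h-\bb M|^2-\ep^2G$, and for every
configuration
\begin{align}\label{sos}
H=H_0&+\frac\ep2\sum_{\rm rhombi}W
+\frac12\sum_{\rm links}|\bb s_i-\bb s_j|^2\nonumber\\
&+\sum_{\text{6-fans}}\Big(\frac12|\bb h-\bb M|^2-\ep^2G\Big).
\end{align}
The constant $H_0$ contains $-g$ per rhombus, $-1$ per link and per
6-fan, and $-2\ep$, $-\frac92\ep$, $-3\ep$, $-9\ep$ per single, 3-fan,
6-fan and ring, respectively. Thus $H_0/N$ tends to
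\begin{equation}\label{E0}
\cE_0=-(2-\sqrt2)g-(34\sqrt2-48)-(203-143\sqrt2)\ep .
\end{equation}

The first result for vector spins holds in both the $xy$ and the
Heisenberg model. \emph{For $g\le3/4$ the N\'eel states are the only
ground states. For $g>3/4$ the spins of every ring are noncollinear in
every ground state. For}
\begin{equation}\label{win}
\frac34<g<g_1=\frac12+\frac1{2+2\cos(\pi/7)}\approx0.763
\end{equation}
\emph{the ground states are exactly the following. All spins outside the
ring rims equal one vector $\bb z$, and on each ring}
\begin{equation}\label{cant}
\bb r_k=\bb z\cos\theta+(-1)^k\,\bb n\sin\theta,\qquad
\cos\theta=\frac3{4g},
\end{equation}
\emph{where the unit vector $\bb n\perp\bb z$ is chosen freely for each
ring.}

For the proof, put $\Gamma=\sum_k|\bb r_k-\bb r_{k-1}|^2$ in a fan. Its
energy relative to the N\'eel state is
$\frac12\sum_{\rm edges}|\bb s_i-\bb s_j|^2-\frac12g\Gamma$. The edges at
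the tips contribute at least $\Gamma/2$ to the sum. Those at the hub
contribute at least $\Gamma/\mu$, where $\mu$ is the largest eigenvalue
of the graph Laplacian of the rim. It equals $2+2\cos[\pi/(m+1)]$ for an
open rim and $4$ for a ring. So for $g<\frac12+1/\mu$ the fan is
minimized only by equal spins. This covers the open fans for $g<g_1$ and
the rings for $g<3/4$.

For $g\ge3/4$ all eight $W_k$ of a ring can vanish. They do so exactly
when $\bb t_k=\bb h$ and $\bb r_{k-1}+\bb r_k=\frac32\ep\bb h$, which is
(\ref{cant}) with $\bb z=\bb h$. The rim belongs to no other cell. Hence
all cells can be minimized together for $g<g_1$, and connectedness of the
sample gives the stated ground states.

Now let $g>3/4$ be arbitrary, and suppose that the 17 spins of a ring are
$\pm\bb z$ in a ground state. Replace $\bb r_k$ by
$c\,\bb r_k+(-1)^k\sqrt{1-c^2}\,\bb n$ with $\bb n\perp\bb z$. Up to a
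constant the energy becomes
\[
\ep\sum_k\big[\tfrac12c^2|\bb v_k|^2
-c\,\bb v_k\cdot(\bb t_k+\tfrac12\bb h)\big].
\]
Each nonzero $\bb v_k=\pm2g\bb z$ adds at least $4g-3>0$ to the
derivative at $c=1$, so lowering $c$ would lower the energy. If all
$\bb v_k$ vanish, then $c=0$ is also a ground state. There a rim spin is
perpendicular to $\bb z$, while its field from the hub and two tips is an
odd multiple of $\bb z$. That state is not even stationary, which
completes the proof.

The alternating mode in (\ref{cant}) is the smallest confined state of
the tight-binding model on this tiling \cite{Koga,Oktel}. In the interval
(\ref{win}) the local energy of a bulk site, that is, the sum of its bond
energies, takes exactly eight values. They are $-6\ep,-7,-6,-5$ on
$A,B,C,D$ sites, $g-2-\frac32\ep$ and $g-4$ on $E$ sites, and $-2g$ and
$2g-3$ on $F$ sites. This is an exact example of the splitting into
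energy subtilings reported in Ref.~\cite{VGW}.

In this interval a three-dimensional structure is allowed but not forced,
since all vectors $\bb n$ may be parallel. The main result is that strong
frustration forces it. \emph{For $g\ge10$,}
\begin{equation}\label{gap}
\cE_{xy}-\cE_{\rm H}\ge10^{-3}\ep ,
\end{equation}
\emph{so no Heisenberg ground state of a large sample is coplanar.
Moreover,}
\begin{equation}\label{exp}
\cE_{\rm H}=\cE_0-(58\sqrt2-82)\ep^2+O(\ep^3).
\end{equation}
\emph{The sites outside the ring rims form three subtilings
$\mathcal X,\mathcal Y,\mathcal Z$, fixed by the tiling alone, where
$\mathcal Z$ consists of the $C$ and $D$ sites. For two of these sites
put}
\[
\Delta_{ij}=\begin{cases}
1-\bb s_i\cdot\bb s_j,& i,j\in\mathcal Z,\\
1-(\bb s_i\cdot\bb s_j)^2,& i,j\in\mathcal X\text{ or }i,j\in\mathcal Y,\\
(\bb s_i\cdot\bb s_j)^2,&\text{otherwise.}
\end{cases}
\]
\emph{Then, for all Heisenberg ground states and all $L\ge1$,}
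\begin{equation}\label{corr}
\limsup_{N\to\infty}\frac1{NL^2}\sum_{{\rm dist}(i,j)\le L}\Delta_{ij}
=O(L^2\ep^2).
\end{equation}
All constants implied by $O(\cdot)$ are absolute. We first find the
limiting configurations, then bound the energy from above, and finally
bound it from below for planar and for general spins.

Call a configuration of the infinite tiling \emph{ideal} if it satisfies
\begin{itemize}
\item[(I1)] $\bb r_{k-1}=-\bb r_k$ and $\bb t_k\perp\bb r_k$ in every
rhombus;
\item[(I2)] $\bb t_k=\bb h$ whenever $w_k>0$, and linked spins agree;
\item[(I3)] $\bb h=\bb r_0$ in every 6-fan;
\item[(I4)] $\bb t_3=\bb t_4$ in every 6-fan.
\end{itemize}
These conditions can be solved completely. By (I2) and (G4), all $C$ and
$D$ sites carry one vector $\bb z$. The $A$ sites are the vertices of
$\cT''$. Let $\bb p_X$ be the spin at such a site $X$, which by (I2) is
also the spin at all tips of its ring. Since $X$ is an acute corner of
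some rhombus of $\cT'$, (G1) and (I1) give $\bb p_X\perp\bb z$.

Read Fig.~\ref{fig} again as the subdivision of $\cT''$ into $\cT'$. The
corners then carry rings, the vertices $a,a',b,b'$ carry 3-fans, and $d$
carries a 6-fan. In the large rhombus, (G1) for the central rhombus gives
$\bb p_U=-\bb p_V$. The middle tip of the fan at $a$ is $-\bb p_P$ by
(G1), and its rim ends are $\bb p_U$ and $\bb p_V$ by (G2). The same
holds at $a'$ with $P'$. Hence (I1) requires
\begin{equation}\label{rel1}
\bb p_P,\ \bb p_{P'}\ \perp\ \bb p_U=-\bb p_V .
\end{equation}
In the large square, the fan at $b$ has the middle tip $-\bb p_P$ and one
rim end $\bb p_R$. Its other end, $-\bb p_R$, is the tip $\bb t_3$ of the
6-fan. By (G1), $\bb t_2=-\bb p_R$ as well. In the same way
$\bb t_4=\bb t_5=-\bb p_{R'}$, while $\bb t_1=\bb t_6=\bb z$. Both rim
ends of the 6-fan equal $\bb p_Q$ by (G2). Hence
\begin{equation}\label{rel2}
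\bb p_P,\ \bb p_Q\ \perp\ \bb p_R,\ \bb p_{R'},\qquad\bb p_R=\bb p_{R'},
\end{equation}
where only the last equality uses (I4).

Neighbors in $\cT''$ thus carry perpendicular vectors in the plane normal
to $\bb z$. So there is one orthonormal frame $\bb x,\bb y,\bb z$ such
that $\bb p=\pm\bb x$ on one sublattice of the bipartite graph $\cT''$,
and $\bb p=\pm\bb y$ on the other. Every open rim appeared above and
carries $\pm\bb p_X$ for a definite corner $X$. By (I3), so does every
$B$ site. This defines $\mathcal X$ and $\mathcal Y$ as the sites with
the axes $\bb x$ and $\bb y$.

Conversely, let vectors $\bb p_X\perp\bb z$ satisfy (\ref{rel1}) and
(\ref{rel2}). Assign the spins as just described, and give each ring rim
any alternating vector perpendicular to its hub. The relation
$\bb p_U=-\bb p_V$ makes the assignment consistent on the singles and
3-fans that have both ends prescribed, and on a 6-fan both ends are
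$\bb p_Q$. The result is ideal. A solution is obtained by writing
$X=\lambda^2\sum n_k\bb e_k$, with the origin at an $A$ site, and taking
$\bb p_X=(-1)^{n_1+n_3}\bb x$ or $(-1)^{n_1+n_3}\bb y$ according to the
sublattice. This sign, which also appears in Ref.~\cite{Hong}, changes
from $U$ to $V$ but not from $R$ to $R'$. Ideal states therefore exist.

We next build a trial state for $\ep\le1/10$. Start from an ideal state,
marked by a superscript $0$, and tilt each rim spin to
\[
\bb r_k=\boldsymbol\delta_k+\sqrt{1-|\boldsymbol\delta_k|^2}\,\bb r_k^0 .
\]
Take $\boldsymbol\delta_k=\ep\bb z$ in a single and
$\boldsymbol\delta_k=\frac34\ep\bb h^0$ in a ring. In a 3-fan or 6-fan
put $\bb q=\bb t_2^0$ and take $\boldsymbol\delta_k=\frac12\ep\bb q$ at
the inner rim sites. At the two ends take $\ep(2\bb z-\frac12\bb q)$ in a
3-fan and $\ep(\bb z-\frac12\bb q)$ in a 6-fan. Turn each 6-fan hub along
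$\bb M$, and leave all other spins unchanged. In all cases
$\boldsymbol\delta_k\perp\bb r_k^0$,
$|\boldsymbol\delta_k|^2\le\frac{17}4\ep^2\le0.0425$, and
$\boldsymbol\delta_{k-1}+\boldsymbol\delta_k=\ep(1+w_k)\bb t_k^0$.

It follows that $\bb v_k=(1+w_k)\bb t_k^0+\xi_k\bb r_0^0$, where $\xi_k$
is $g$ times a difference of two of the square roots. It vanishes except
in the outer rhombi of 3-fans and 6-fans. There $\xi_k^2\le4\kappa\ep^2$
and $\xi_k^2\le\kappa\ep^2/4$, respectively, with
$\kappa=1.05>1/(1-0.0425)$. The tips of these rhombi have not moved, so
in every rhombus
\[
W_k=\xi_k^2+(1+w_k)|\bb t_k-\bb t_k^0|^2 .
\]
A tip that has moved is the end of an open rim. It occurs in one term
only, with $w_k\le\frac12$, and
$|\bb t-\bb t^0|^2\le\kappa|\boldsymbol\delta|^2$. At the ends of a
single, a 3-fan and a 6-fan, $|\boldsymbol\delta|^2/\ep^2$ equals $1$,
$\frac{17}4$ and $\frac54$. Per site, $\sum W$ is therefore at most
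\[
\kappa\ep^2\big(3\nu_S+\tfrac{83}4\nu_C+\tfrac{17}4\nu_B\big)<1.654\,\ep^2 .
\]
The links cost nothing. In a 6-fan, $\bb v_2=\dots=\bb v_5=\bb q$ and
$\bb v_1=\bb v_6=\bb z+\xi_1\bb r_0^0$, so $G\ge2$. The last bracket in
(\ref{sos}) equals $1-|\bb M|\le1-\sqrt{1+4\ep^2}\le-2\ep^2+2\ep^4$.
Altogether,
\begin{equation}\label{up}
\cE_{\rm H}\le\cE_0-2\nu_B\ep^2+0.83\,\ep^3 .
\end{equation}

Planar spins cannot reach this energy, because at each 3-fan three
vectors would have to be mutually perpendicular. To quantify the cost,
let $\bb r,\bb r',\bb t$ be unit vectors and $c>0$. Then
$|c(\bb r+\bb r')-\bb t|\ge\big||\bb t-c\bb r|-c\big|
\ge|1-2c\,\bb t\cdot\bb r|/(1+2c)$, which gives
\begin{equation}\label{sph}
|\bb t\cdot\bb r|\le\frac1{2c}+\Big(1+\frac1{2c}\Big)
|c(\bb r+\bb r')-\bb t| .
\end{equation}
Take a 3-fan together with the single and the two links of (G3). Let
$\bb v_S$ and $W_S$ refer to the single, and let $\bb u$ be the spin at
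its acute corner linked to $\bb t_1$. Put
\begin{align*}
\alpha&=|\tfrac12\bb v_1-\bb t_1|,&\beta&=|\tfrac12\bb v_S-\bb u|,\\
\gamma&=|\bb t_1-\bb u|,&\omega&=|\bb v_2-\bb t_2| .
\end{align*}
Since $\bb t_2$ is a rim spin of the single, (\ref{sph}) with $c=g/2$ and
$c=g$ yields
\begin{align*}
|\bb r_1\cdot\bb t_1|+|\bb t_2\cdot\bb t_1|
&\le2\ep+(1+\ep)(\alpha+\beta)+\gamma,\\
|\bb r_1\cdot\bb t_2|&\le\tfrac12\ep+(1+\tfrac12\ep)\omega .
\end{align*}
In a plane,
$|\bb r_1\times\bb t_2|\le|\bb r_1\cdot\bb t_1|+|\bb t_2\cdot\bb t_1|$,
so the two left sides form a vector of length at least one. By the
Cauchy-Schwarz inequality,
\[
[(1+\ep)(\alpha+\beta)+\gamma]^2\le4\alpha^2+4\beta^2+g\gamma^2,
\]
because $\frac12(1+\ep)^2+\ep\le1$. The triangle inequality now gives
\[
\omega^2+4\alpha^2+4\beta^2+g\gamma^2\ge
\Big(\frac{1-\sqrt{17}\,\ep/2}{1+\ep/2}\Big)^2>0.57 .
\]
Average this with the same bound at the other end of the fan, where the
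link mismatch is $\gamma'$. For $w=1$, Eq.~(\ref{W}) reads
$W=2|\frac12\bb v-\bb t|^2+2|\frac12\bb v-\bb h|^2$. Hence
\begin{equation}\label{pl}
\tfrac\ep2(W_1+W_2+W_3+W_S)+\tfrac14(\gamma^2+\gamma'^2)>0.285\,\ep .
\end{equation}
By (G3), summing (\ref{pl}) over the 3-fans uses no term of (\ref{sos})
beyond its full weight, and it uses no term of a 6-fan.

In a 6-fan put $\omega_k=|\bb v_k-\bb t_k|$. The index $k$ occurs
$c_k=3,1,2,2,1,3$ times among the six products in $G$. Since
$|\bb v_k|\le1+\omega_k$, we have
$G\le6+\sum c_k\omega_k+\frac32\sum\omega_k^2$. Minimizing over the
$\omega_k$, with $\sum c_k^2=28$, gives
\[
\tfrac\ep2\sum_kW_k-\ep^2G\ge-6\ep^2-\frac{14\ep^3}{1-3\ep}
\ge-6\ep^2-20\ep^3 .
\]
Combining this with (\ref{sos}), (\ref{up}) and (\ref{pl}), we find
\[
\frac{\cE_{xy}-\cE_{\rm H}}\ep\ge
0.285\,\nu_C-4\nu_B\ep-(20\nu_B+0.83)\ep^2 .
\]
For $\ep\le1/10$ the right side exceeds
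$0.01677-0.00488-0.01074>10^{-3}$. This proves (\ref{gap}).

It remains to show that Heisenberg ground states are close to ideal. We
may assume that $\ep$ is small, since otherwise (\ref{exp}) and
(\ref{corr}) hold by a choice of constants. For any configuration let
\[
\Lambda=\sum_{\rm rhombi}W+\sum_{\rm links}|\bb s_i-\bb s_j|^2
+\sum_{\text{6-fans}}|\bb h-\bb M|^2 .
\]
For a tile $\tau$ of $\cT''$ away from the boundary, consider the cells
that meet $\tau$ or a tile touching it. Let $\ell_\tau^2$ be $\ep^2$ plus
their contribution to $\Lambda$. Each cell is counted for a bounded
number of tiles, so
\begin{equation}\label{ell}
\sum_\tau\ell_\tau^2=O(\Lambda+\ep^2N).
\end{equation}
On these cells (I1)--(I3) hold up to errors $O(\ell_\tau)$. This is
trivial if $\ell_\tau>1$. Otherwise (I2) is immediate, and (\ref{W})
gives $|\bb v_k-(1+w_k)\bb t_k|\le2\ell_\tau$, hence $|\bb v_k|\le4$.
Then $|\bb r_{k-1}+\bb r_k|\le4\ep$ and
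$\bb v_k\cdot\bb r_k=\frac\ep2|\bb v_k|^2\le8\ep$, which gives (I1).
Finally $\bb M=\bb r_0+\ep(\bb v_2+\bb v_4+\bb v_6)$ gives (I3).

Within one tile, the proofs of (G4), (\ref{rel1}) and (\ref{rel2})
consist of a bounded number of substitutions of equal vectors. Their
conclusions, apart from $\bb p_R=\bb p_{R'}$, therefore hold up to
$O(\ell_\tau)$. In particular, in a 6-fan the products
$\bb t_1\cdot\bb t_2$, $\bb t_1\cdot\bb t_4$, $\bb t_3\cdot\bb t_6$ and
$\bb t_5\cdot\bb t_6$ are $O(\ell_\tau)$. As
$|\bb v_k-\bb t_k|\le\ell_\tau$ there,
\[
G\le2-\tfrac12|\bb t_3-\bb t_4|^2+O(\ell_\tau+\ell_\tau^2).
\]
Insert this in (\ref{sos}). By (\ref{ell}) and the Cauchy-Schwarz
inequality, the errors add up to
$O(\ep^2\sqrt{N\Lambda}+\ep^2\Lambda+\ep^3N)$. For small $\ep$ this is at
most $\frac\ep4\Lambda+O(\ep^3N)$. A 6-fan near the boundary has
$\ep^2G\le24$, so these fans contribute $o(N)$. Thus
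\begin{align}\label{low}
H\ge{}&N(\cE_0-2\nu_B\ep^2)+\frac\ep4\Lambda
+\frac{\ep^2}2\sum_{\text{6-fans}}|\bb t_3-\bb t_4|^2\nonumber\\
&-O(\ep^3N)-o(N).
\end{align}
Together with (\ref{up}) this proves (\ref{exp}). It also shows that
every ground state has $\Lambda=O(\ep^2N)+o(N)$, and that (I4) holds with
mean-square error $O(\ep)$.

To compare distant sites, choose in each tile the spin $\bb z_\tau$ of a
$D$ site and the spins $\bb x_\tau,\bb y_\tau$ of two adjacent corners in
$\mathcal X$ and $\mathcal Y$. Their Gram matrix is the identity up to
$O(\ell_\tau)$. The sum of the three projectors onto these vectors has
the same eigenvalues, so it is also the identity up to $O(\ell_\tau)$. A
unit vector nearly perpendicular to two of them is therefore nearly
parallel or antiparallel to the third. Hence, up to $O(\ell_\tau)$, the
spins in $\tau$ equal $\pm\bb x_\tau$ on $\mathcal X$, $\pm\bb y_\tau$ on
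$\mathcal Y$, and $\bb z_\tau$ on $\mathcal Z$.

The common edge of two adjacent tiles contains sites of all three
subtilings. Following the chain of $O(L)$ tiles along the segment from
$i$ to $j$, we obtain
\[
\Delta_{ij}=O\Big(\big(\textstyle\sum_{\rm chain}\ell_\tau\big)^2\Big)
=O\Big(L\textstyle\sum_{\rm chain}\ell_\tau^2\Big).
\]
A given tile lies on $O(L^3)$ chains, because for $i$ at distance $\rho$
from it the site $j$ is confined to an area $O(L^2/(1+\rho))$. Chains
near the boundary contribute $o(N)$ at fixed $L$. By (\ref{ell}), the sum
in (\ref{corr}) is $O(L^4\ep^2N)+o(N)$, which proves (\ref{corr}).

In the original variables $\bb S_i$, the order on $\mathcal Z$ is the
antiferromagnetic modulation with four-dimensional wave vector
$(\frac12,\frac12,\frac12,\frac12)$. It involves a fraction
$20-14\sqrt2\approx20\%$ of the moments. Another $56\%$ lie along the two
transverse axes, and the remaining $24\%$ are on the ring rims. This
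contrasts with the Ising system at the same couplings, where the average
over ground states has no correlations beyond a single block.

In conclusion, the three-dimensional noncollinear order proposed in
Ref.~\cite{VGW} is a true ground-state property of the octagonal
antiferromagnet at strong coupling. Noncollinearity begins exactly at
$J_d=3J/4$, through a canting of the rings around the eightfold sites.
For $J_d\ge10J$ all planar structures are excluded, and as $J_d/J$ grows,
three subtilings lock to a common orthogonal frame. The Ising model has
ground-state transitions at $J_d=3J/2$ and $2J$. Several questions are
not settled here. The value $10J$ is sufficient but not optimal, and
between $g_1J$ and $10J$ we have proved only noncollinearity. At finite
strong coupling, (\ref{corr}) controls distances up to a multiple of
$J_d/J$ and does not exclude a slower rotation of the frame. The
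directions of the ring rims, and the signs left free by (\ref{rel1}) and
(\ref{rel2}), are not decided to order $J^3/J_d^2$.

\end{document}
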